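\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\title{Entropy Solutions of the Compressible Euler Equations\\ as the Critical Points of an Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gay-Balmaz and Yang recently derived the Rankine--Hugoniot conditions at one smooth front from a critical action principle. We address the converse implication and the entropy condition. We first determine exactly which shocks are critical for their actions, and find that elementary admissible shocks in two and three dimensions are not. We then give an action, containing no data adapted to the solution, whose critical flows are exactly the bounded entropy solutions of the Euler equations. This holds for the full and the barotropic systems, in every dimension, with vacuum, and with no assumption on the set of discontinuities. The entropy inequality follows from stationarity once a thermal displacement and its conjugate entropy are required to be nonnegative. For piecewise smooth flows, an Eulerian version of the action also permits arbitrary variations of the velocity. For flows of bounded variation, the action is stationary under discontinuous deformations as well.
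\end{abstract}

\tableofcontents

\section{Introduction}

A discontinuous compressible flow has to meet two requirements. It must obey the conservation laws, which at a front become the Rankine--Hugoniot conditions, and it must not destroy entropy. We call a variational principle \emph{complete} if its critical points meet both requirements and if every flow meeting them comes from a critical point.

Jump conditions were related to Hamilton's principle by Zempl\'en \cite{Zem} and Taub \cite{Taub}. Serre \cite{Serre93,Serre21} and Gouin \cite{Gouin} obtain the conservation of momentum and energy from displacements of spacetime, with mass conservation built into the kinematics. Stationarity under such displacements does not distinguish a shock from its time reversal. In the Eulerian description, the classical action of Clebsch, Lin, and Seliger and Whitham \cite{SW} was adapted to fronts by Kats \cite{Kats}, using surface terms.

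The work closest to ours is that of Gay-Balmaz and Yang \cite{GBY}. For a fluid divided by one smooth front into spacetime regions $\Omega_\pm$, they consider
\begin{equation}\label{GY}
\sum_\pm\int_{\Omega_\pm}\big(\ell(u,\rho)+\lambda+\rho D_tw\big)\dd z,
\qquad
\sum_\pm\int_{\Omega_\pm}\big(\ell(u,\rho,s)+\rho D_tw+(s-\varsigma)D_t\gamma\big)\dd z
\end{equation}
in the barotropic and the full case respectively. Here $\lambda$ and $\varsigma$ are advected densities, and the potentials $w,\gamma$ are $C^1$ across the front. They prove that critical points satisfy the bulk equations, the boundary conditions and the Rankine--Hugoniot conditions \cite[Theorems 3.1 and 5.1, Lemma 5.1]{GBY}. Neither the converse nor the entropy inequality is obtained there.

Admissibility enters other recent variational work in different ways. Grabovsky and Truskinovsky \cite{GT} add it as a postulate on extremals. Tadmor \cite{Tad} minimizes an entropy production functional on a class of $BV$ states and recovers Dafermos' principle. The papers \cite{GGKS,MP} compare the values of the action on given entropy solutions.

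Here we construct a complete principle. Our first step, Theorem \ref{thm:GY}, removes the $C^1$ hypothesis from the results of \cite{GBY} and gives their exact converse. It shows that the actions \eqref{GY} miss admissible flows, for instance a plane shock crossed by a shear wave.

We therefore discard $\lambda$ and $\varsigma$. For flows with $K$ shocks we use
\begin{equation}\label{AK}
\cA_K=\int_\Omega\Big(\ell(u,\rho,s)+\rho D_tw+c\cdot D_tb+\sum_{k=0}^K s_kD_t\gamma_k\Big)\dd z,
\qquad s=\sum_{k=0}^Ks_k,
\end{equation}
on the configurations satisfying
\begin{equation}\label{sign}
\gamma_k\ge0,\qquad s_k\ge0,\qquad s_k=0\ \text{ on }\{\gamma_k=0\}\qquad(1\le k\le K).
\end{equation}
These conditions involve no rates. Every critical point of $\cA_K$ is an entropy solution, and every piecewise smooth entropy solution with at most $K$ shocks and finitely many contact discontinuities is critical (Theorem \ref{thm:K}). Within a natural class of actions, the number of auxiliary fields has to grow linearly with $K$ (Proposition \ref{prop:count}).

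In the Lagrangian description, with a measure space of labels, one pair subject to \eqref{sign} is enough for all flows. This gives our main result, Theorem \ref{thm:main}:
\begin{center}
\emph{A bounded flow is an entropy solution if and only if it is the flow of a critical motion.}
\end{center}
It covers the formation and interaction of shocks, vortex sheets, vacuum, and solutions with no regularity beyond boundedness. For $BV$ flows the action is also stationary under measurable deformations (Theorem \ref{thm:BV}), and this last statement fails for general bounded flows (Example \ref{ex:wild}).

Several ingredients are borrowed. Lemma \ref{lem:def} is the spacetime variation formula of \cite{Serre93,Serre21,Gouin}. Deriving the jump condition for mass from the term $\rho D_tw$ follows \cite{GBY}, and thermal displacements are standard \cite{SW,GBYo}. Thermal potentials at a shock appear in \cite{Gouin73,Kats}, and we claim no novelty for making such a potential vanish there. Measure spaces of paths were introduced into the least action principle by Brenier \cite{Bre}. To our knowledge, the derivation of the entropy inequality from \eqref{sign} and the completeness theorems are new.

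\paragraph{Content of the paper.}
Notation is fixed in \S\ref{sec:pre}. The critical points of \eqref{GY} are determined in \S\ref{sec:GY}. Piecewise smooth flows are treated in \S\ref{sec:K}, and bounded flows in \S\ref{sec:main}. The appendix contains two lemmas from measure theory.

\section{Preliminaries: entropy solutions and deformations of spacetime}\label{sec:pre}

\subsection{The full and the barotropic Euler equations}

Let $I=(t_0,t_1)$, let $M\subset\R^n$ be a smooth bounded domain, and put $\Omega=I\times M$. The operators $\nabla$, $\Div$ and $d$ act in the variable $z=(t,x)$. We write $U=(1,u)$ and $D_t=U\cdot\nabla$.

The Lagrangian density is $\ell(u,\rho,s)=\rho\,l(u,\rho,S)$, where $S=s/\rho$. It is smooth for $\rho>0$, with temperature $T=-\ell_s>0$. When vacuum is allowed, we assume that $l$, $l_u$, $\rho l_\rho$, $l_S$ extend continuously to $\rho=0$, as they do for an ideal polytropic gas. Set
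\[
E=\ell_u\cdot u-\ell,\qquad p=\ell-\rho\ell_\rho-s\ell_s=-\rho^2l_\rho,\qquad
\vartheta=\frac{\ell_u\cdot dx-(E+p)\,dt}{\rho}.
\]
Test functions $\phi$ and test fields $\zeta=(\zeta^0,\zeta')$ are smooth on $\overline\Omega$ and vanish at $t=t_0,t_1$. Test fields are tangent to the lateral boundary. Define
\[
\cN(\zeta)=\int_\Omega\big(\rho\,\vartheta\cdot D_t\zeta+p\Div\zeta\big)\dd z .
\]
A bounded Borel triple $(u,\rho,S)$ with $\rho\ge0$ is a \emph{weak solution} if
\begin{equation}\label{weak}
\int_\Omega\rho D_t\phi\dd z=0,\qquad \cN(\zeta)=0\qquad\text{for all }\phi,\zeta .
\end{equation}
These are the balances of mass, momentum and energy, together with the slip condition. It is an \emph{entropy solution} if, in addition,
\begin{equation}\label{ent}
\int_\Omega sD_t\phi\dd z\le0\qquad\text{for all }\phi\ge0 .
\end{equation}
For a free boundary one takes $\Omega=\{(t,x):x\in M(t)\}$ and drops the tangency of $\zeta$. Then \eqref{weak} contains the kinematic condition and the condition $p=0$. Sections \ref{sec:GY} and \ref{sec:K} apply to both kinds of boundary.

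\paragraph{Barotropic fluids.}
For a density $\ell(u,\rho)$, denote the objects above by $\vartheta^{\rm b}$ and $\cN^{\rm b}$. An entropy solution is a bounded pair $(u,\rho)$ that conserves mass and satisfies
\begin{equation}\label{bar}
\cN^{\rm b}(\zeta)\le0\qquad\text{whenever }\zeta^0\ge0 .
\end{equation}
This is the momentum equation together with the local energy inequality. In our actions a barotropic fluid is represented by the density $\ell(u,\rho)-s$, so that $T=1$ and $s$ is the density of heat. For this density
\begin{equation}\label{ext}
\vartheta=\vartheta^{\rm b}-S\,dt,\qquad \cN(\zeta)=\cN^{\rm b}(\zeta)-\int_\Omega sD_t\zeta^0\dd z ,
\end{equation}
so \eqref{weak} and \eqref{ent} imply \eqref{bar}.

\subsection{Fronts and Rankine--Hugoniot conditions}

A \emph{front} $\Sigma$ is swept out by a smooth family of compact connected hypersurfaces $\Gamma(t)$, $t\in[t_0,t_1]$. Each $\Gamma(t)$ divides the fluid into two parts, and is either closed or transverse to the boundary. A flow is \emph{piecewise smooth} if finitely many disjoint fronts divide $\Omega$ into cells, on the closure of each of which the flow is smooth with $\rho>0$.

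Let $\mathbf n$ be the unit normal of $\Gamma(t)$ and $v_s$ its normal speed. Put $N=\mathbf n\cdot dx-v_s\,dt$ and $j=\rho N(U)$. The Rankine--Hugoniot conditions read
\begin{equation}\label{RH}
\jump j=0,\qquad j\jump\vartheta+\jump pN=0 .
\end{equation}
The front is a \emph{contact} if $j\equiv0$, and a \emph{shock} if $j$ has no zero. We orient shocks so that $j>0$, and take jumps downstream minus upstream. Then \eqref{ent} means $\jump S\ge0$. For a barotropic fluid, \eqref{bar} means
\begin{equation}\label{RHb}
j\jump{\vartheta^{\rm b}}+\jump pN=jq\,dt\quad\text{with }q\ge0 .
\end{equation}
By \eqref{RH}, the two traces of $\vartheta$ on a shock have the same pull-back under the inclusion $\iota$ of $\Sigma$. We denote it by $\beta=\iota^*\vartheta$.

Inside the cells a solution satisfies
\begin{equation}\label{Lie}
\vartheta(U)=\ell_\rho-ST,\qquad \mathscr L_U\vartheta=d\ell_\rho-S\,dT,\qquad D_tS=0 .
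\end{equation}
The first identity is algebraic. The second follows from $\mathscr L_U\vartheta=D_t\vartheta+\rho^{-1}\ell_u\cdot du$, from the equations $\rho D_t\vartheta=-dp$, and from $dp=\ell_u\cdot du-\rho\,d\ell_\rho+s\,dT$. Evaluating the second on $U$ and using the first gives the third.

\subsection{Deformations}

Let $\Psi_\epsilon$ be the flow of a test field $\zeta$, let $J_\epsilon$ be its Jacobian, and let $V_\epsilon=(V^0_\epsilon,V'_\epsilon)=D_t\Psi_\epsilon$. Uniformly on $\Omega$,
\begin{equation}\label{exp}
J_\epsilon=1+\epsilon\Div\zeta+o(\epsilon),\qquad V_\epsilon=U+\epsilon D_t\zeta+o(\epsilon).
\end{equation}
We deform each density $r$, such as $\rho$ or $s$, and each potential $f$ by
\begin{equation}\label{push}
(r_\epsilon U_\epsilon)\circ\Psi_\epsilon=rV_\epsilon/J_\epsilon,\qquad f_\epsilon\circ\Psi_\epsilon=f .
\end{equation}
This leaves $\int rD_tf\dd z$ unchanged.

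\begin{lemma}\label{lem:def}
For any bounded flow, $\frac{d}{d\epsilon}\big|_{0}\int\ell(u_\epsilon,\rho_\epsilon,s_\epsilon)\dd z=\cN(\zeta)$.
\end{lemma}

\begin{proof}
After the change of variables $\Psi_\epsilon$, the integrand is $\rho V^0_\epsilon\,l(V'_\epsilon/V^0_\epsilon,\rho V^0_\epsilon/J_\epsilon,S)$. By \eqref{exp} its difference quotients are bounded and tend to
\[
\ell\,D_t\zeta^0+\ell_u\cdot(D_t\zeta'-uD_t\zeta^0)-p\,(D_t\zeta^0-\Div\zeta),
\]
which is the integrand of $\cN(\zeta)$.
\end{proof}

\section{Critical points of the two-domain actions}\label{sec:GY}

\subsection{Action functional and variations}

In \eqref{GY} the fields are smooth on $\overline\Omega_\pm$, and $\Div(\varsigma U)=0$ there. The front and the densities $\rho,s$ are varied freely, whereas
\[
\delta U=[U,\xi],\qquad\delta\varsigma=-\Div(\varsigma\xi).
\]
The spatial vector fields $\xi_\pm$ are independent on $\Sigma$, and their normal component on the lateral boundary is the displacement of that boundary. The fields $\xi_\pm$ and the variations of the front and of the potentials vanish at $t_0,t_1$. We let $w,\gamma$ vary either among continuous functions or, as in \cite{GBY}, among $C^1$ functions.

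The first action in \eqref{GY} is obtained from the second by using the density $\ell(u,\rho)-s$, freezing $\gamma=t$, and setting $s=\varsigma=-\lambda$.

\subsection{Characterization of the critical shocks}

On a shock, the vector field $Z=\jump{\rho U}$ is tangent to $\Sigma$, because $\jump j=0$.

\begin{theorem}\label{thm:GY}
The actions \eqref{GY} have the following properties.
\begin{itemize}
\item[(1)] \textbf{Conservation laws.} Every critical point satisfies \eqref{weak}, even if the potentials are only continuous across $\Sigma$.
\item[(2)] \textbf{Converse for the full system.} A piecewise smooth weak solution with one shock is the flow of a critical point with continuous potentials if and only if there are smooth functions $w,\gamma,\eta$ on $\Sigma$ such that
\begin{equation}\label{Pfaff}
\beta+dw+\eta\,d\gamma=0 .
\end{equation}
With $C^1$ potentials, the criterion is that \eqref{Pfaff} have a solution with
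\begin{equation}\label{C1}
Zw=-\jump{\rho\ell_\rho},\qquad Z\gamma=\jump{\rho T}.
\end{equation}
\item[(3)] \textbf{Converse for the barotropic system.} A piecewise smooth flow with one shock that conserves mass and momentum is critical, for some $\lambda_\pm$ and some continuous $w$, if and only if there is a smooth function $w$ on $\Sigma$ such that $\rho^{-1}\ell_u\cdot dx+dw$ vanishes on every $\Gamma(t)$. For a $C^1$ potential one must add the first equation of \eqref{C1}.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Conservation laws.} The variation $\delta w=\phi$ gives the mass equation. The deformation \eqref{push}, applied to all fields and to the front, preserves the regularity of the potentials. It is an allowed variation, with $\xi=\zeta-\zeta^0U$, since a displacement along $U$ leaves the divergence-free currents $\rho U$ and $\varsigma U$ unchanged. Lemma \ref{lem:def} gives $\cN(\zeta)=0$.

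\medskip
\noindent\textit{The remaining variations.} Let $\Sigma$ be a shock of a weak solution. After subtracting a deformation, we may assume that a variation moves neither $\Sigma$ nor the boundary. Put $\eta=(s-\varsigma)/\rho$ and $\alpha=\vartheta+dw+\eta\,d\gamma$. The variation of the integrand is
\[
(\ell_\rho+D_tw)\delta\rho+(D_t\gamma-T)\delta s+\rho D_t\delta w+\rho\eta D_t\delta\gamma
+\rho\,\alpha([U,\xi])+D_t\gamma\,\Div(\varsigma\xi).
\]
The first four terms give the conditions
\begin{equation}\label{transp}
D_tw=-\ell_\rho,\qquad D_t\gamma=T,\qquad D_t\eta=0,\qquad\jump\eta=0 .
\end{equation}
When these hold, \eqref{Lie} gives $\rho\,\alpha(U)=-\varsigma T$ and $\rho\,\mathscr L_U\alpha=-\varsigma\,dT$. Hence the last two terms add up to
\[
\Div\big(\rho\,\alpha(\xi)U-\rho\,\alpha(U)\xi\big).
\]
This field has no flux through $\partial\Omega$. Its flux through $\Sigma$ is $\rho\,\alpha(N(U)\xi-N(\xi)U)$. Since $N(U)\ne0$, the vector $N(U)\xi-N(\xi)U$ runs through the whole tangent space of $\Sigma$. Thus criticality is equivalent to \eqref{weak}, \eqref{transp} and
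\begin{equation}\label{alpha}
\iota^*\alpha_+=\iota^*\alpha_-=0 .
\end{equation}

\noindent\textit{The full system.} Condition \eqref{alpha} is \eqref{Pfaff}. Conversely, any smooth data on $\Sigma$ extend to solutions of \eqref{transp}. Indeed, following trajectories backward embeds $\Sigma$ in the upstream part of $\{t=t_0\}$. We transport the data there, extend them smoothly, and solve forward. Downstream we use $\{t=t_1\}$ in the same way.

If $w$ is continuous, then $\jump{dw}=\kappa N$ for some function $\kappa$, so that
\[
-\jump{\rho\ell_\rho}=\jump{\rho D_tw}=Zw+\kappa j .
\]
Therefore $w$ is $C^1$ exactly when the first equation of \eqref{C1} holds. The same argument applies to $\gamma$.

\medskip
\noindent\textit{The barotropic system.} Now $\eta=0$, and \eqref{alpha} reads
\[
\iota^*\vartheta^{\rm b}_\pm+dw+(\lambda_\pm/\rho_\pm)\,dt=0 .
\]
Restriction to $\Gamma(t)$ gives the stated condition. Conversely, under that condition this equation defines $\lambda_\pm/\rho_\pm$ on $\Sigma$, and we extend these functions as constants along trajectories. The form $j\jump\vartheta+\jump pN$ is a multiple of $dt$ by conservation of momentum, and its pull-back to $\Sigma$ vanishes. It is therefore zero, and \eqref{weak} holds.
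\end{proof}

\subsection{Admissible shocks that are not critical}

In the examples the gas is ideal, with $p=\rho T$, or barotropic with a polytropic pressure. The obstructions are local: they use only variations supported in the piece of flow described.

\begin{example}[A shear wave]
Let $n=2$. Take a stationary admissible shock $\{x_1=0\}$ between constant states with velocities $(a_\pm,0)$, and add the component $u_2=f(t-x_1/a_\pm)$. The result is an entropy solution. On $\Sigma$ we have $Z=\jump\rho Z_0$, with $Z_0=\partial_t+f\partial_2$, and
\[
\beta=f\,dx_2-(\tfrac12f^2+{\rm const})\,dt .
\]
Conditions \eqref{C1} say that $Z_0w+\frac12f^2$ is constant and that $Z_0\gamma=\jump p/\jump\rho\ne0$. Evaluating \eqref{Pfaff} on $Z_0$ shows that $\eta$ is constant. Hence $f'\,dt\wedge dx_2=d\beta=0$. In the barotropic case $w=-f(t)x_2+g(t)$, and \eqref{C1} forces $-f'=\partial_2Z_0w=0$. So for nonconstant $f$ this flow is critical for neither principle of \cite{GBY}.
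\end{example}

\begin{example}[Normal vorticity]
Let $n=3$, and add $u_2=f(x_3)$ to a stationary barotropic shock $\{x_1=0\}$. If $f'\neq0$, then $f(x_3)\,dx_2$ is not closed. This flow is not critical for any $\lambda_\pm$, even with a continuous potential.
\end{example}

\begin{example}[Three shocks]
Suppose that \eqref{GY} is used cell by cell for several shocks. In a cell, the form $\alpha+(\varsigma/\rho)\,d\gamma$ is invariant under $U$ and vanishes on $U$, so it is a form on the space of trajectories. For trajectories joining two shocks, \eqref{alpha} at both ends gives $\varsigma\,d\Theta=0$, where $\Theta=\int T\dd t$ between the crossings.

Take $n=1$ and a piecewise constant flow in which the same particles cross three shocks of distinct speeds. Then $d\Theta\ne0$ in both inner cells, so $\varsigma=0$ on both sides of the middle shock. This gives $\jump S=\jump\eta=0$ there, and the middle shock cannot be dissipative.
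\end{example}

\section{A complete variational formulation for piecewise smooth flows}\label{sec:K}

\subsection{Action functional and variations}

A \emph{configuration} $\mathbf q$ consists of the following data, subject to \eqref{sign}:
\begin{itemize}
\item[(i)] a finite, possibly empty, family of disjoint fronts, called cuts;
\item[(ii)] a bounded velocity $u$ and bounded densities $\rho,s_0,\dots,s_K,c_1,\dots,c_n$, with $\inf\rho>0$;
\item[(iii)] potentials $w,\gamma_0,\dots,\gamma_K,b_1,\dots,b_n$, which are Lipschitz on each component of the complement of the cuts.
\end{itemize}
Let $\delta\mathbf q$ be any direction such that $\mathbf q+\epsilon\,\delta\mathbf q$ is a configuration for all small $|\epsilon|$, with the same cuts and the same potentials at $t_0,t_1$. A \emph{variation} is the image of $\mathbf q+\epsilon\,\delta\mathbf q$ under a deformation \eqref{push}. In particular, $\delta u$ and $\delta\rho$ are arbitrary bounded functions, and all fronts can be displaced. By Lemma \ref{lem:def}, the first variation of \eqref{AK} is
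\begin{equation}\label{dAK}
\begin{aligned}
\delta\cA_K=\cN(\zeta)&+\int_\Omega\Big(\rho\,\pi(\delta U)+(\ell_\rho+D_tw)\delta\rho+D_tb\cdot\delta c+\sum_k(D_t\gamma_k-T)\delta s_k\Big)\dd z\\
&+\int_\Omega\Big(\rho D_t\delta w+c\cdot D_t\delta b+\sum_ks_kD_t\delta\gamma_k\Big)\dd z,
\end{aligned}
\end{equation}
where
\[
\pi=\vartheta+dw+\frac c\rho\cdot db+\sum_k\frac{s_k}\rho\,d\gamma_k .
\]

\subsection{Derivation of the entropy inequality and its converse}

\begin{theorem}\label{thm:K}
The following hold for the full and for the barotropic system, in any dimension, with a fixed or a free boundary.
\begin{itemize}
\item[(1)] \textbf{Admissibility.} The flow of every critical point of $\cA_K$ is an entropy solution.
\item[(2)] \textbf{Completeness.} Every piecewise smooth entropy solution whose fronts are contacts and at most $K$ shocks is the flow of a critical point of $\cA_K$.
\end{itemize}
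\end{theorem}

\begin{proof}
\textit{Admissibility.} Deformations and the variation $\delta w=\phi$ give \eqref{weak}. The variation $\delta\gamma_0=\phi$ gives $\int s_0D_t\phi\dd z=0$. Fix $k\ge1$. The variations $\delta s_k=gs_k$, with $g$ bounded, give $s_kD_t\gamma_k=s_kT$. For $\phi\ge0$ and $\kappa>0$, the variation $\delta\gamma_k=\phi\min(\gamma_k/\kappa,1)$ respects \eqref{sign} for both signs of $\epsilon$. It gives
\begin{equation}\label{second}
\int_\Omega s_k\min(\gamma_k/\kappa,1)\,D_t\phi\dd z=-\frac1\kappa\int_{\{\gamma_k<\kappa\}}s_kT\phi\dd z\le0 .
\end{equation}
Since $s_k=0$ on $\{\gamma_k=0\}$, the left side tends to $\int s_kD_t\phi\dd z$ as $\kappa\to0$. Summation over $k$ gives \eqref{ent}.

\medskip
\noindent\textit{Construction of the potentials.} Let a solution as in (2) be given, and take its contacts as cuts. Unused pairs $(s_k,\gamma_k)$ can be set to zero, so we assume that there are $K$ shocks $\Sigma_1,\dots,\Sigma_K$. The downstream side $O_k$ of $\Sigma_k$ is forward invariant. Hence a trajectory crosses each shock at most once. Let $b(z)$ be the position at time $t_0$ of the trajectory through $z$. Integrating along this trajectory, define
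\[
w=-\int_{t_0}^t\ell_\rho,\qquad\gamma_0=\int_{t_0}^tT,\qquad\gamma_k=\int_{t_0}^tT\,\mathbf 1_{O_k}\quad(k\ge1).
\]
These functions are continuous across the shocks.

To see that they are Lipschitz, consider the time at which the trajectory through $z$ enters the closed cell containing $z$. By transversality and the implicit function theorem, it is locally the maximum of $t_0$ and a smooth function of $z$. So the potentials are Lipschitz on a cell as soon as they are Lipschitz on the cells immediately upstream. Each front separates $\Omega$, so the cells form a tree, and induction applies.

\medskip
\noindent\textit{Construction of the densities.} Put $S_0=S(t_0,b)$. For $k\ge1$, let $S_k$ be zero on a trajectory until it crosses $\Sigma_k$, and equal from then on to the value of $\jump S\ge0$ at the crossing. Then $S=\sum_kS_k$ by \eqref{Lie}. For a barotropic fluid, take $S_0=0$, use the function $q$ of \eqref{RHb} in place of $\jump S$, and define $S=\sum_kS_k$. Then \eqref{RH} and \eqref{Lie} hold by \eqref{ext}. In both cases set
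\[
s_k=\rho S_k,\qquad c=-\rho\,(\rho^{-1}\ell_u)(t_0,b).
\]
Condition \eqref{sign} is satisfied.

\medskip
\noindent\textit{The form $\pi$ vanishes.} Trajectories starting on a front or on the boundary fill a null set, which we discard. Near any other trajectory, all fields are smooth in each cell. There \eqref{Lie} and $S_kD_t\gamma_k=S_kT$ give
\[
\pi(U)=0,\qquad\mathscr L_U\pi=0 .
\]
The pull-back of $\pi$ to $\{t=t_0\}$ is zero by the choice of $c$. The two pull-backs of $\pi$ to $\Sigma_k$ agree. Indeed, those of $\vartheta$ agree, the potentials are continuous, and the only coefficient that jumps is $S_k$, which multiplies $\iota^*d\gamma_k=0$. Since $U$ is transverse to the initial slice and to the shocks, it follows cell after cell that $\pi=0$.

The same argument applies to the $n$-form $i_{\rho U}\dd z-b^*(\rho(t_0,\cdot)\dd x)$, by conservation of mass. Thus $\rho\dd z=\rho(t_0,b)\dd t\dd b$.

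\medskip
\noindent\textit{Stationarity.} For $k\ge1$, condition \eqref{sign} forces $\delta s_k$ and $\delta\gamma_k$ to vanish outside $O_k$. Hence the first line of \eqref{dAK} is zero. We write the second line in the variables $(t,b)$ and integrate in time. The coefficients $1$, $c/\rho$, $S_0$ are constant, and the variations vanish at $t_0,t_1$. For $k\geq1$, the coefficient $S_k$ is constant after the crossing of $\Sigma_k$, and $\delta\gamma_k$ vanishes at the crossing and at $t_1$. Every integral is therefore zero.
\end{proof}

\begin{remark}[The arrow of time]
Time reversal changes the sign of a thermal displacement, so it does not preserve \eqref{sign}. This is the only source of irreversibility. All variations are two-sided, and the sign in \eqref{second} comes from the equation $D_t\gamma_k=T>0$. For a barotropic fluid, $\gamma_k$ is the time that a particle has spent behind the $k$-th shock.
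\end{remark}

\subsection{The number of auxiliary fields}

One may ask whether a fixed number of advected pairs could serve for all $K$. For consecutive cells $\Omega_0,\dots,\Omega_K$, consider any action of the form
\begin{equation}\label{gen}
\sum_{k=0}^K\int_{\Omega_k}\big(\ell(u,\rho,\rho H_k(a,b))+\rho D_tw+\rho\,a\cdot D_tb\big)\dd z,\qquad(a,b)\in\R^{2r}.
\end{equation}
Here the $H_k$ are given smooth functions and $w$ is continuous. The traces $(b_-,b_+)$ on $\Sigma_k$ are confined to a given submanifold $C_k\subset\R^{2r}$. Apart from the inequalities in \eqref{sign}, $\cA_K$ has this form with $r=n+K+1$.

Consider a trajectory that crosses the shocks $\Sigma_1,\dots,\Sigma_K$ in turn, and near which the fields are smooth in each cell. Its \emph{history} is the point $(S^k,\Theta^k)_{1\le k<K}$ of $\R^{2K-2}$, where $S^k$ is its entropy in $\Omega_k$ and $\Theta^k=\int T\dd t$ over its passage through $\Omega_k$.

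For an ideal gas, the histories of local entropy solutions contain an open set. To see this, take $K$ weak plane shocks of one family, whose strengths and crossing times can be varied independently.

\begin{proposition}\label{prop:count}
If $2r<K-1$, the histories that occur at critical points of \eqref{gen} form a Lebesgue null set.
\end{proposition}

\begin{proof}
Put $y=(a,b)$ and $\omega=da\wedge db$. Varying $w$ and $y$ gives $D_tb=T\partial_aH_k$ and $D_ta=-T\partial_bH_k$ in $\Omega_k$. On $\Sigma_k$ it gives $a_-\cdot\delta b_-=a_+\cdot\delta b_+$ for all vectors tangent to $C_k$. So the traces $(y_k^-,y_k^+)$ lie in a manifold $R_k$, the conormal bundle of $C_k$ up to a sign, on which the two pull-backs of $\omega$ agree.

Let $\psi_k$ be the Hamiltonian flow of $H_k$. The traces and the numbers $\Theta^k$ form a zero of the smooth map
\[
F=\big(y_{k+1}^--\psi_k^{\Theta^k}(y_k^+)\big)_{1\le k<K},
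\]
defined on an open subset of $R_1\times\dots\times R_K\times\R^{K-1}$. The map $(y,\Theta)\mapsto\psi_k^\Theta(y)$ pulls $\omega$ back to $\omega+dH_k\wedge d\Theta$. At a zero of $F$ we therefore have
\[
\sum_{k=1}^{K-1}dS^k\wedge d\Theta^k=(y_K^-)^*\omega-(y_1^+)^*\omega\qquad\text{on }\ker dF .
\]
The right side has rank at most $4r<2K-2$. Hence the differential of the history map is not surjective on $\ker dF$.

Near a zero where $dF$ has rank $i$, choose $i$ components of $F$ with independent differentials. They define a submanifold that contains the nearby zeros, and its tangent space is $\ker dF$ at each zero of rank $i$. Those zeros are critical points of the history map on the submanifold. Countably many such submanifolds account for all zeros, and Sard's theorem concludes the proof.
\end{proof}

\section{A complete variational formulation for bounded flows}\label{sec:main}

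To reach all entropy solutions we pass to the Lagrangian description and allow many labels to occupy one point. The domain is now $\Omega=I\times M$, and vacuum is allowed. A free boundary is included by surrounding the fluid with vacuum.

\subsection{Geometric setting, action functional and variations}

A \emph{motion} consists of a standard Borel space of labels $\mathcal B$, a finite measure $\mu$ on it, and bounded Borel functions
\[
\varphi,\ W,\ G_0,\ G_1,\ \varrho,\ \sigma_0,\ \sigma_1\qquad\text{of }(t,X)\in[t_0,t_1]\times\mathcal B .
\]
The first four are Lipschitz in $t$, uniformly in $X$, and $\varphi$ takes values in $\overline M$. We require $\varrho\ge0$ and, as in \eqref{sign},
\begin{equation}\label{signL}
G_1\ge0,\qquad\sigma_1\ge0,\qquad\sigma_1=0\ \text{ on }\{G_1=0\}.
\end{equation}
Put $\Phi(t,X)=(t,\varphi(t,X))$. The \emph{flow} of the motion is given by
\[
\rho=\Phi_\#(\varrho\dd t\dd\mu),\qquad s=\Phi_\#\big((\sigma_0+\sigma_1)\dd t\dd\mu\big),\qquad\dot\varphi=u\circ\Phi\ \text{ a.e.\ on }\{\varrho>0\}.
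\]
It is part of the definition that $\rho$ is a bounded function and that such a field $u$ exists.

For the full system we also require $|\sigma_0|+\sigma_1\le C\varrho$ for some $C$, so that $S$ is bounded. For the barotropic system this is not required. The density $\ell(u,\rho)-s$ is linear in $s$, so the heat $s$ may be a measure, carried by labels without mass.

The action is
\begin{equation}\label{A}
\cA=\int_{\overline\Omega}\ell(u,\rho,s)+\int_{\mathcal B}\int_I\big(\varrho\dot W+\sigma_0\dot G_0+\sigma_1\dot G_1\big)\dd t\dd\mu .
\end{equation}
A variation again has two steps. First, the six functions other than $\varphi$ move along any line that stays in the class of motions for small $|\epsilon|$, with $W,G_0,G_1$ fixed at $t_0,t_1$. Second, each world line $\Phi(\cdot,X)$ is replaced by $\Psi_\epsilon\circ\Phi(\cdot,X)$, parametrized by its new time coordinate, and the values of the six functions are carried along.

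The second step preserves the double integral in \eqref{A}. By a change of variables it acts on the flow as in \eqref{push}. Thus
\begin{equation}\label{dA}
\delta\cA=\cN(\zeta)+\iint\Big((\ell_\rho\circ\Phi+\dot W)\delta\varrho+\varrho\,\delta\dot W+\sum_{k=0}^1\big((\dot G_k-T\circ\Phi)\delta\sigma_k+\sigma_k\,\delta\dot G_k\big)\Big)\dd t\dd\mu .
\end{equation}
In the barotropic case, the first term stands for
\begin{equation}\label{Nb}
\cN(\zeta)=\cN^{\rm b}(\zeta)-\iint(\sigma_0+\sigma_1)\,\partial_t(\zeta^0\circ\Phi)\dd t\dd\mu .
\end{equation}

\subsection{Critical motions and entropy solutions}

\begin{theorem}\label{thm:main}
For the full and for the barotropic Euler equations, in any dimension, a bounded flow is an entropy solution if and only if it is the flow of a critical motion of \eqref{A}.
\end{theorem}

\begin{proof}
\textit{Critical motions are admissible.} Let $f(t,X)\ge0$ be Borel, uniformly Lipschitz in $t$, and zero at $t_0,t_1$. The variations $\delta\sigma_1=g\sigma_1$ give $\sigma_1\dot G_1=\sigma_1\,T\circ\Phi\ge0$. Now take in turn $\delta W=f$, $\delta G_0=f$ and $\delta G_1=f\min(G_1/\kappa,1)$. As in \eqref{second}, we obtain
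\begin{equation}\label{mono}
\iint\varrho\dot f\dd t\dd\mu=0,\qquad\iint\sigma_0\dot f\dd t\dd\mu=0,\qquad\iint\sigma_1\dot f\dd t\dd\mu\le0 .
\end{equation}
The choice $f=\phi\circ\Phi$ gives conservation of mass and, for the full system, \eqref{ent}. Deformations give $\cN(\zeta)=0$. For the barotropic system, \eqref{Nb} and \eqref{mono} with $f=\zeta^0\circ\Phi$ then give \eqref{bar}.

\medskip
\noindent\textit{Converse for the full system.} Given an entropy solution, choose constants $A$ and $B>0$ with $A\le S\le A+B$. Split the mass into the nonnegative parts
\[
\rho_1=(s-A\rho)/B,\qquad\rho_0=\rho-\rho_1 .
\]
By \eqref{weak} and \eqref{ent}, there is a measure $\nu\ge0$ on $I\times\overline M$ with
\[
\int_\Omega\rho_1D_t\phi\dd z=-\int\phi\dd\nu,\qquad\int_\Omega\rho_0D_t\phi\dd z=\int\phi\dd\nu .
\]
Testing with functions of $t$ alone shows that $\nu$ is finite.

By Lemma \ref{lem:sup}, $\rho_1$ is a superposition of integral curves of $u$ that end at time $t_1$. Those that start later than $t_0$ have starting points distributed according to $\nu$. By the same lemma with time reversed, $\rho_0$ is a superposition of integral curves that start at time $t_0$. Those that end earlier than $t_1$ have end points distributed according to $\nu$.

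Disintegrate these two families of incomplete curves over $\nu$. Over each point, take the product of the conditional measures and concatenate the two curves. Together with the curves already defined on all of $[t_0,t_1]$, this gives a finite measure $\mu$ on pairs $X=(\varphi,\tau)$. Here $\varphi$ is an integral curve on $[t_0,t_1]$, $\tau\in[t_0,t_1]$, and
\[
\Phi_\#(\mathbf 1_{t<\tau}\dd t\dd\mu)=\rho_0,\qquad\Phi_\#(\mathbf 1_{t>\tau}\dd t\dd\mu)=\rho_1 .
\]
Define
\begin{gather*}
\varrho=1,\qquad\sigma_0=A,\qquad\sigma_1=B\,\mathbf 1_{t>\tau},\\
W=-\int_{t_0}^t\ell_\rho\circ\Phi,\qquad G_0=\int_{t_0}^tT\circ\Phi,\qquad G_1=\int_{\min(t,\tau)}^tT\circ\Phi .
\end{gather*}
We have $\rho\circ\Phi>0$, and hence $T\circ\Phi>0$, almost everywhere. After a null set of labels is discarded, $G_1>0$ exactly for $t>\tau$. So \eqref{signL} holds, and we have a motion with the given flow.

For any variation, $\delta\sigma_1$ and $\delta G_1$ vanish for $t\le\tau$. The terms of \eqref{dA} containing $\delta\varrho$ and $\delta\sigma_k$ are therefore zero. The other terms under the integral have zero integral in $t$, and $\cN(\zeta)=0$ by \eqref{weak}. The motion is critical.

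\medskip
\noindent\textit{Converse for the barotropic system.} By \eqref{bar}, $\cN^{\rm b}(\zeta)=-\int\zeta^0\dd\nu$ for a finite measure $\nu\ge0$ on $I\times\overline M$. We take $\sigma_0=0$ and $G_0=t$, and use two families of labels.

The first family represents $\rho$, by Lemma \ref{lem:sup} with zero source. On it we put $\varrho=1$ and $\sigma_1=G_1=0$, and define $W$ as above. The second family consists of the points $(\tau,x)$, with the measure $\nu$. On it we put
\[
\varphi=x,\qquad\varrho=W=0,\qquad\sigma_1=\mathbf 1_{t>\tau},\qquad G_1=(t-\tau)_+ .
\]
The double integral in \eqref{dA} vanishes as before. The double integral in \eqref{Nb} equals $-\int\zeta^0\dd\nu$, so $\cN(\zeta)=0$.
\end{proof}

\subsection{Discontinuous deformations}

A smooth deformation cannot slide the two sides of a vortex sheet past each other. We now drop all spatial continuity. A \emph{measurable deformation} of a motion is a family of Borel bijections $\Psi_\epsilon$ of $\overline\Omega$, equal to the identity at $t_0,t_1$, with the following properties.
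\begin{itemize}
\item[(i)] We have $(\Psi_\epsilon)_\#(J_\epsilon\dd z)={\rm d}z$, where $\Psi_\epsilon={\rm id}+\epsilon\zeta+o(\epsilon)$ and $J_\epsilon=1+\epsilon h+o(\epsilon)$ uniformly, with $\zeta$ and $h$ bounded.
\item[(ii)] Outside a null set of labels, $\zeta\circ\Phi$ is Lipschitz in $t$, and the expansion of $\Psi_\epsilon\circ\Phi$ holds in the Lipschitz norm, both uniformly in $X$.
\item[(iii)] Almost everywhere on $\{\varrho>0\}$, we have $\partial_t(\Psi_\epsilon\circ\Phi)=V_\epsilon\circ\Phi$ for some Borel field $V_\epsilon$.
\end{itemize}
These conditions ensure that the deformed world lines again form a motion. They give \eqref{exp}, with $\Div\zeta=h$ and with $D_t\zeta$ the derivative along world lines. The proof of Lemma \ref{lem:def} and formula \eqref{dA} therefore remain valid.

\begin{theorem}\label{thm:BV}
Suppose that the flow of a critical motion has $\rho U$, $p$ and $\vartheta$ (or $\vartheta^{\rm b}$, in the barotropic case) in $BV(\Omega)$. Then the action is stationary under every measurable deformation.
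\end{theorem}

\begin{proof}
We must show that $\cN(\zeta)=0$. By \eqref{mono}, $\varrho$ and $\sigma_0$ are constant and $\sigma_1$ is nondecreasing along almost every world line. Put $m=\rho U$. We use the measures $L_F=\Div(Fm)$ and the mollifications of Lemma \ref{lem:comm}.

Let $g$ be a component of $\zeta$ multiplied by a smooth function, and let $g_\kappa$ be the mollification of $g\mathbf 1_\Omega$. Integration by parts along world lines gives $\int\rho F_\kappa D_tg\dd z=-\int g\,m\cdot\nabla F_\kappa\dd z$. Hence, by Lemma \ref{lem:comm},
\begin{equation}\label{ibp}
\int_\Omega\rho FD_tg\dd z=-\lim_{\kappa\to0}\int_\Omega g_\kappa\dd L_F\qquad(F\in BV\cap L^\infty).
\end{equation}
Differentiating (i) gives $\int fh\dd z=-\int\zeta\cdot\nabla f\dd z$ for all smooth $f$. We apply this to $f=p_\kappa$ and add \eqref{ibp} for the components of $\vartheta$, which gives
\begin{equation}\label{lim}
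\int_\Omega(\rho\,\vartheta\cdot D_t\zeta+ph)\dd z=-\lim_{\kappa\to0}\sum_{i=0}^n\int_\Omega\zeta^i_\kappa\dd(L_{\vartheta_i}+\partial_ip).
\end{equation}

\noindent\textit{The full system.} The measures on the right of \eqref{lim} vanish by \eqref{weak}, which proves the claim.

\medskip
\noindent\textit{The barotropic system.} Use \eqref{lim} with $\vartheta^{\rm b}$, and let $\nu$ be the dissipation measure from the proof of Theorem \ref{thm:main}. We get $\cN^{\rm b}(\zeta)=-\lim\int_\Omega\zeta^0_\kappa\dd\nu$. Applied to smooth fields, this shows that $\nu$ is concentrated on $\Omega$.

Criticality under smooth deformations says that $\Phi$ maps the measure $\partial_t\sigma_1\otimes\mu$ to $\nu$. So the double integral in \eqref{Nb} is $-\int\zeta^0\dd\nu$, and it remains to prove
\begin{equation}\label{trace}
\int\zeta^0_\kappa\dd\nu\longrightarrow\int\zeta^0\dd\nu .
\end{equation}

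For $F\in BV\cap L^\infty$, the functions $F_\kappa\circ\Phi$ converge to $F\circ\Phi$ in $L^1(\varrho\dd t\dd\mu)$, and
\[
\iint\varrho\,|\partial_t(F_\kappa\circ\Phi)|\dd t\dd\mu=\int_\Omega|m\cdot\nabla F_\kappa|\dd z\le C .
\]
Thus $\widehat L_F=\partial_t(F\circ\Phi)\otimes\varrho\mu$ is a finite measure on $I\times\mathcal B$. Integration by parts in $t$ against smooth functions shows that $\Phi_\#\widehat L_F=L_F$. The same integration by parts shows that the left side of \eqref{ibp} equals $-\int g\dd L_F$.

Take $g=f\zeta^0$ with $f$ smooth, and note that $g_\kappa-f\zeta^0_\kappa\to0$ uniformly. It follows that $\zeta^0_\kappa\to\zeta^0$ weakly-$*$ in $L^\infty(|L_F|)$. Consequently \eqref{trace} holds provided that $\nu$ is absolutely continuous with respect to $\Lambda=|L_p|+\sum_i|L_{\vartheta^{\rm b}_i}|$.

To check this, we use
\[
\nu=L_{\vartheta^{\rm b}_0}+\partial_tp,\qquad\partial_ip=-L_{\vartheta^{\rm b}_i}\quad(i\ge1),\qquad\rho^*\partial_tp=L_p-\sum_{i\ge1}m_i^*\,\partial_ip,
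\]
where the star denotes the precise representative. They give $|Dp|\ll\Lambda$ on $\{\rho^*>0\}$. On $\{\rho^*=0\}$ the approximate limit of $p$ is zero, since $|p|\le C\rho$. The measure $|Dp|$ vanishes on a level set of the approximate limit \cite[Proposition 3.92]{AFP}. Hence $\nu\ll\Lambda$.
\end{proof}

\begin{example}[Boundedness is not enough in Theorem \ref{thm:BV}]\label{ex:wild}
Let $n=2$, $\ell=\frac12\rho|u|^2-\rho e$, $\rho=1$, and let $S$ be constant. Take a nonzero $C^1$ piecewise quadratic function $\psi$ with compact support in $M$, such as a rescaled Zwart--Powell box spline. For a large constant $C$, the matrix field $R=C\,{\rm Id}+\operatorname{cof}D^2\psi$ is positive definite, divergence free and piecewise constant. On some piece it is not a multiple of the identity, since otherwise it would be constant. In that piece choose a small half-disc $P$ whose diameter is not an eigendirection of $R$.

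Up to a null set, fill $M$ with closed squares $Q$ with disjoint interiors, each avoiding $\partial P$ and lying in one piece. By \cite[Lemma 3.7]{CDK}, applied with zero mean velocity, there is a bounded field $u_Q$, zero outside $I\times Q$, such that
\[
\operatorname{div}u_Q=0,\qquad\partial_tu_Q+\operatorname{div}(u_Q\otimes u_Q-R\,\mathbf 1_{I\times Q})=0,\qquad|u_Q|^2=\operatorname{tr}R\ \text{ a.e.\ in }I\times Q .
\]
Then $u=\sum_Qu_Q$ is an entropy solution. The construction of Theorem \ref{thm:main}, carried out in each square separately, gives a critical motion in which no particle leaves its square.

Let $\xi(x)$ be smooth, supported near the centre of the half-disc, and a nonnegative multiple of a vector along its diameter. Let $g(t)\ge0$ be a bump function in $I$. The flow of $\zeta=(0,g\xi)\mathbf 1_P$ is a measurable deformation, and
\[
\cN(\zeta)=\int_Ig\dd t\int_{\partial P}\xi\cdot R\,\mathbf n\dd a\ne0
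\]
if $\xi$ is nonzero at the centre.
\end{example}

\section{Conclusion}

The actions \eqref{GY} imply the Rankine--Hugoniot conditions, but they also impose \eqref{Pfaff} and \eqref{C1}, which admissible shocks need not satisfy. Replacing the densities $\lambda$ and $\varsigma$ by thermal displacements with values in a half-line leads to an equivalence between criticality and admissibility. It holds for piecewise smooth flows with arbitrary variations of the velocity, and for all bounded flows with displacements of the world lines.

Since every entropy solution is critical, the principle makes no selection among entropy solutions with the same data. We have also not treated heat conduction, which \cite[\S6]{GBY} includes through constraints of d'Alembert type.

\appendix
\section{Background on superposition and on functions of bounded variation}

\subsection{Superposition with a source}

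We use Ambrosio's superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. It states that a solution of the continuity equation in finite nonnegative measures, with a bounded Borel velocity, has a narrowly continuous representative, and that this representative is the family of time marginals of a measure on integral curves. The following variant, in the spirit of Smirnov's decomposition of currents, is an easy consequence.

\begin{lemma}\label{lem:sup}
Let $r\ge0$ and $u$ be bounded and Borel. Let $\nu\ge0$ be a finite measure on $I\times\overline M$ with $\int rD_t\phi\dd z=-\int\phi\dd\nu$ for all test functions. Then there is a finite measure $\mu$ on integral curves $\varphi:[\tau,t_1]\to\overline M$ of $u$, with variable $\tau\ge t_0$, such that
\[
\int_\Omega fr\dd z=\int\!\!\int_\tau^{t_1}f(t,\varphi(t))\dd t\dd\mu\qquad\text{for all bounded Borel }f,
\]
and the points $(\tau,\varphi(\tau))$ with $\tau>t_0$ are distributed according to $\nu$.
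\end{lemma}

\begin{proof}
Extend $r$ and $u$ by zero, and add a coordinate $y\in\R$. The measures
\[
r(t,x)\dd x\otimes\delta_{y=0}+\int_{\{\tau>t\}}\delta_{(x,\tau-t)}\dd\nu(\tau,x)
\]
solve the continuity equation with velocity $(u,0)$ for $y\le0$ and $(0,-1)$ for $y>0$. Indeed, against a test function $\psi(t,x,y)$ the first term contributes $-\int\psi(\tau,x,0)\dd\nu$, and the second contributes the opposite. Apply the superposition principle. A curve starting at $(x,y)$ keeps its position $x$ until the time $\tau=t_0+y$, and then follows $u$ in $\{y=0\}$. These final portions have the required properties.
\end{proof}

\subsection{A commutator estimate}

Let $m\in BV\cap L^\infty(\Omega;\R^{1+n})$ be divergence free, and let $F\in BV\cap L^\infty(\Omega)$. By Vol'pert's product rule \cite[Example 3.97]{AFP}, $L_F=\Div(Fm)=m^*\cdot DF$ in $\Omega$. We extend $L_F$ by zero, and extend $F$ to a bounded $BV$ function with $|DF|(\partial\Omega)=0$ \cite[Proposition 3.21]{AFP}. A subscript $\kappa$ denotes convolution with a standard even mollifier $\chi_\kappa$. The next estimate is of DiPerna--Lions type.

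\begin{lemma}\label{lem:comm}
As $\kappa\to0$, we have $m\cdot\nabla F_\kappa-(L_F)_\kappa\to0$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
Both terms are bounded by $C|DF|*\chi_\kappa$, and $|DF|(\partial\Omega)=0$. It therefore suffices to work on a compact subset $\Omega'$ of $\Omega$. Write $DF=e\,|DF|$. For small $\kappa$, the $L^1(\Omega')$ norm is at most
\[
\int_\Omega\Big(\int_{\Omega'}\chi_\kappa(z-z')\,\big|(m(z)-m^*(z'))\cdot e(z')\big|\dd z\Big)\dd|DF|(z').
\]
By the Federer--Vol'pert theorem \cite[Lemma 3.76 and Theorem 3.78]{AFP}, $|DF|$-almost every $z'$ is either a point of approximate continuity of $m$, or a jump point of $m$ with normal $\pm e(z')$. In the second case $m^+\cdot e=m^-\cdot e=m^*\cdot e$, because $\Div m=0$. In both cases the inner integral tends to zero, and dominated convergence applies.
\end{proof}

\end{document}
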